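\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\title{How can one count Laplace transforms directly?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metric entropy bounds of Gao, Li and Wellner for Laplace transforms
of probability measures are derived from two explicit formulas, a
Poisson series for the upper bound and Euler's gamma integral for the
lower bound. The same formulas also give their small deviation estimate
for a smooth Gaussian process.
\end{abstract}

\section{Introduction}
Let $\cM_\infty$ denote the class of functions
$$
f(t)=\int_{[0,\infty)} e^{-tx}\mu(dx),\qquad t\ge 0,
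$$
where $\mu$ is a non-negative measure of total mass at most $1$. By
Bernstein's theorem, these are the continuous functions on $[0,\infty)$
that are bounded by $1$ and completely monotone on $(0,\infty)$; see
\cite{Widder}, Chapter IV. The members with $f(0)=1$ are the Laplace
transforms of probability measures. In statistics they arise as the
survival functions of exponential mixtures, and entropy bounds for them
bear on the behavior of maximum likelihood estimators.

For a function class $\cF$ and a norm $\|\cdot\|$, we write
$N(\eps,\cF,\|\cdot\|)$ for the least number of open $\eps$-balls whose
union contains $\cF$. An $\eps$-bracket is a set
$\{f:\underline f\le f\le\overline f\}$ with
$\|\overline f-\underline f\|\le\eps$, and
$N_{[\,]}(\eps,\cF,\|\cdot\|)$ is the least number of $\eps$-brackets
whose union contains $\cF$. In an $L^p$ norm, an $\eps$-bracket lies in
the open $\eps$-ball about its midpoint, so that $N\le N_{[\,]}$.

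The purpose of this note is to give a short proof of the main theorem of
\cite{GLW}, which we state with explicit constants.

\begin{theorem}\label{main}
Let $0<\eps<1/4$.

(i) Let $\nu$ be a probability measure on $[0,\infty)$ and let $p\ge1$.
If $0<a<b<\infty$ and $\nu([a,b])\ge 1-(\eps/4)^p$, then
\begin{equation}\label{upper}
\log N_{[\,]}(\eps,\cM_\infty,\|\cdot\|_{L^p(\nu)})
\le 11\,\lceil\log_2(b/a)\rceil\,|\log\eps|^2 .
\end{equation}
For $b\ge2a$ the right side is at most $32\log(b/a)\,|\log\eps|^2$.
Thus it is at most $64K|\log\eps|^3$ when
$[a,b]=[\eps^K,\eps^{-K}]$ with $K>1$.

(ii) For the norm $\|\cdot\|_2$ of $L^2[0,1]$,
$$
18^{-3}|\log\eps|^3\le\log N(\eps,\cM_\infty,\|\cdot\|_2)
\le\log N_{[\,]}(\eps,\cM_\infty,\|\cdot\|_2)\le128\,|\log\eps|^3 .
$$
\end{theorem}

The case $p=\infty$ is included, with $(\eps/4)^p$ read as $0$. In
\cite{GLW}, part (i) is printed with the factor $\log(b/a)$ for all
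$a<b$, and proved for $b/a=2^m$ with $m$ a positive integer. The rounding
in (\ref{upper}) cannot be omitted. Indeed, if $\nu$ is the point mass at
$a$ and $b\downarrow a$, then $\log(b/a)\to0$, while the constants $0$
and $1$ require different brackets.

The companion result of that paper concerns a Gaussian process. It is
not needed for Theorem~\ref{main}, but it can be proved with the same
formulas.

\begin{theorem}\label{small}
Let $Y(t)$, $t>0$, be a continuous centered Gaussian process with
$\EE Y(t)Y(s)=(1-e^{-t-s})/(t+s)$. There are absolute constants $c,C>0$
such that for $0<\eps<1$,
$$
c\,|\log\eps|^3\le-\log\PP\Big(\sup_{t>0}|Y(t)|<\eps\Big)
\le C(1+|\log\eps|)^3 .
$$
\end{theorem}

The added $1$ matters only as $\eps\uparrow1$, where it is necessary
because the probability stays away from $1$.

The original proof of the lower bound in Theorem~\ref{main} passes
through the duality theorem for entropy in Hilbert space, the relation
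of \cite{KL} between entropy and small deviations, and an estimate of a
perturbed Cauchy determinant. \cite{AGKLS} simplified and generalized
Theorem~\ref{small} and the covering estimate in part (ii). Their
argument rests on Laptev's eigenvalue asymptotics, the entropy of
diagonal operators, and interpolation with a H\"older norm, and it keeps
the passage between entropy and small deviations. More recently,
\cite{LS} showed that the middle term in Theorem~\ref{small} is
asymptotic to $\frac{2}{3\pi^2}|\log\eps|^3$, by means of the Gaussian
correlation inequality and a spectral $L^2$ estimate. We do not recover
this constant. On the other hand, our proof of Theorem~\ref{main} uses
nothing beyond calculus and two classical identities for the gamma
function, which are recalled in Section 3.

Several of the ideas have earlier sources. The dyadic blocks of Section
2 are those of \cite{GLW}, and rounding Taylor coefficients goes back at
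least to \cite{KT}. We expand at the right end of each block instead of
at the origin. As is familiar from proofs of Bernstein's theorem, the
coefficients are then non-negative with sum at most $1$, so the mixing
measure need not be truncated. The action of the Laplace transform on
the powers $x^{-1/2+i\omega}$ is classical; see \cite{MP} and \cite{ES}.
Perturbing a mixing density so as to obtain orthogonal perturbations of
the mixture is a known method for minimax lower bounds; see \cite{Kim}
and \cite{PW}. The step that shortens the proof is to shift these powers
and choose their frequencies so that they become exactly orthogonal on
$[0,1]$.

Section 2 constructs the brackets. Section 3 constructs a large
separated subset of $\cM_\infty$, which completes the proof of
Theorem~\ref{main}. Section 4 treats the Gaussian process.

\section{Upper Bound Estimate}
Let $P_k(y)=e^{-y}y^k/k!$, $k\ge0$, be the Poisson weights. Expanding
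the second factor of $e^{-sx}e^{(s-t)x}$ gives
\begin{equation}\label{poisson}
e^{-tx}=\sum_{k=0}^\infty P_k(sx)\,(1-t/s)^k,\qquad s>0 .
\end{equation}
Put $m=\lceil\log_2(b/a)\rceil$, $n=\lceil\log_2(4/\eps)\rceil$ and
$\delta=2^{-n}\le\eps/4$. Let $s_j=2^ja$, and split
$J=[a,s_m]\supset[a,b]$ into disjoint intervals
$I_j\subset[s_j/2,s_j]$, $1\le j\le m$.

Let $f\in\cM_\infty$ be the transform of $\mu$. Integrating
(\ref{poisson}), we have for $t\in I_j$
$$
f(t)=\sum_{k=0}^\infty c_{jk}(1-t/s_j)^k,\qquad
c_{jk}=\int P_k(s_jx)\,\mu(dx),
$$
where $c_{jk}\ge0$, $\sum_kc_{jk}\le1$ and $0\le1-t/s_j\le1/2$. Define
$g$ on $J$ by keeping $n$ coefficients and rounding them down:
$$
g(t)=\sum_{k=0}^{n-1}\delta\lfloor c_{jk}/\delta\rfloor\,(1-t/s_j)^k,
\qquad t\in I_j .
$$
Then on $I_j$,
$$
0\le f-g\le\delta\sum_{k<n}2^{-k}+2^{-n}\sum_{k\ge n}c_{jk}\le3\delta .
$$
Hence $f$ lies in the bracket whose two ends are $g$ and $g+3\delta$ on
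$J$, and $0$ and $1$ off $J$. The $L^p(\nu)$-size of this bracket is at
most $3\delta+\eps/4\le\eps$.

The bracket is determined by $mn$ integers between $0$ and $2^n$, so at
most $2^{mn(n+1)}$ brackets occur. Since $\ell=\log_2(1/\eps)>2$ and
$n\le\ell+3$, we have $n(n+1)\le7.5\,\ell^2$. This gives (\ref{upper}),
because $7.5/\log2<11$. The rest of part (i) follows from
$\lceil y\rceil\le2y$ for $y\ge1$. For the upper bound in part (ii), take
$p=2$, $a=\eps^2/16$ and $b=1$, and note that $b/a\le\eps^{-4}$.

\section{Lower Bound Estimate}
We use Euler's integral and the reflection formula, in the forms
\begin{equation}\label{gamma}
y^{-z}=\frac1{\Gamma(z)}\int_0^\infty e^{-yx}x^{z-1}dx,\qquad
|\Gamma(\tfrac12-i\omega)|^2=\frac{\pi}{\cosh\pi\omega},
\end{equation}
valid for $y>0$, $\operatorname{Re}z>0$ and real $\omega$; see
\cite{WW}, Chapter XII. Let $G(dx)=(\pi x)^{-1/2}e^{-x}dx$, a probability
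measure on $(0,\infty)$. Fix an integer $n\ge1$, put $A=e^n-1$, and
define
$$
\phi_k(t)=\frac{1}{\sqrt{1+At}}\,
\sin\Big(\frac{\pi k}{n}\log(1+At)\Big),\qquad 1\le k\le n^2 .
$$

\begin{lemma}\label{lemma}
The functions $\phi_k$ are orthogonal in $L^2[0,1]$, with a common norm
$\sigma\ge e^{-n}$. Moreover, there are real functions $h_k$ with
$|h_k|\le e^{5n}$ such that
$$
\phi_k(t)=\int_0^\infty e^{-Atx}h_k(x)\,G(dx),\qquad t\ge0 .
$$
\end{lemma}
\begin{proof}
The substitution $u=\log(1+At)$ gives
$$
\int_0^1\phi_k\phi_l\,dt
=\frac1A\int_0^n\sin\frac{\pi ku}{n}\,\sin\frac{\pi lu}{n}\,du .
$$
This is $0$ for $k\ne l$, and is $n/(2A)\ge e^{-2n}$ for $k=l$. Next,
apply (\ref{gamma}) with $y=1+At$ and $z=\frac12-i\omega$ to get
\begin{equation}\label{mellin}
(1+At)^{-1/2+i\omega}=\int_0^\infty e^{-Atx}\,
\frac{\sqrt\pi\,x^{-i\omega}}{\Gamma(\frac12-i\omega)}\,G(dx).
\end{equation}
For $\omega=\pi k/n$, the imaginary part of the left side is $\phi_k(t)$.
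Let $h_k$ be the imaginary part of the fraction on the right. Since
$0<\omega\le\pi n$, we have
$|h_k|\le\sqrt{\cosh\pi\omega}\le e^{\pi^2n/2}\le e^{5n}$.
\end{proof}

For $\theta\in[0,e^{-6n}]^{n^2}$, the lemma and the case $\omega=0$ of
(\ref{mellin}) give
$$
f_\theta(t):=\frac1{\sqrt{1+At}}+\sum_{k=1}^{n^2}\theta_k\phi_k(t)
=\int_0^\infty e^{-Atx}\Big(1+\sum_{k=1}^{n^2}\theta_kh_k(x)\Big)G(dx).
$$
The factor in parentheses is at least $1-n^2e^{-n}>0$, and
$f_\theta(0)=1$. After the change of variable $x\mapsto Ax$, we see that
$f_\theta$ is the Laplace transform of a probability measure.

Now let each $\theta_k$ run through the integer multiples of $e^{-7n}$
in $[0,e^{-6n}]$. This produces at least $e^{n^3}$ functions in
$\cM_\infty$, and by orthogonality any two of them are at distance at
least $\sigma e^{-7n}\ge e^{-8n}$.

If $\eps\le e^{-9}$, choose
$n=\lfloor|\log\eps|/9\rfloor\ge|\log\eps|/18$. Then
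$2\eps\le2e^{-9n}<e^{-8n}$, so an $\eps$-ball contains at most one of
these functions, and
$$
\log N(\eps,\cM_\infty,\|\cdot\|_2)\ge n^3\ge18^{-3}|\log\eps|^3 .
$$
If $e^{-9}<\eps<1/4$, the right side is less than $1/8$, while the left
side is at least $\log2$ because $0$ and $1$ belong to $\cM_\infty$.
Theorem~\ref{main} is proved.

\section{Small Deviation Estimate}
To prove Theorem~\ref{small}, we may take $Y$ to be the continuous
version of
$$
Y(t)=\int_0^1e^{-tx}\,dB(x),\qquad t\ge0,
$$
where $B$ is a Brownian motion. Write $M=\sup_{t>0}|Y(t)|$, and let
$\xi$ be a standard normal variable.

First we bound $\PP(M<\eps)$ from above. By Lemma~\ref{lemma}, the
variables $\xi_k=\sigma^{-1}\int_0^1\phi_k\,dB$, $1\le k\le n^2$, are
independent and standard normal. Fubini's theorem for Wiener integrals,
applied to a bounded integrand, gives almost surely
$$
|\xi_k|=\sigma^{-1}\Big|\int_0^\infty Y(Ax)h_k(x)\,G(dx)\Big|
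\le e^{6n}M .
$$
Since $\PP(|\xi|<y)\le y$, it follows that
$\PP(M<\eps)\le(e^{6n}\eps)^{n^2}$. For $\eps\le e^{-7}$, the choice
$n=\lfloor|\log\eps|/7\rfloor$ makes this at most $e^{-n^3}$. For
$e^{-7}<\eps<1$, it suffices to note that
$\PP(M<\eps)\le\PP(|B(1)|<1)<1$. This proves the first inequality of the
theorem.

For the second, we use the inequality of \cite{Khatri} and \cite{Sidak}:
a countable centered Gaussian family $(Z_i)$ satisfies
$$
\PP(|Z_i|\le y_i\mbox{ for all }i)\ge\prod_i\PP(|Z_i|\le y_i),
\qquad y_i>0 .
$$
Applying it to Taylor coefficients is an idea found in the proof of
Lemma 2.1 of \cite{LS}. Here (\ref{poisson}) lets us treat all dyadic
blocks at once. For $j\ge1$ and $k\ge0$, let
$$
Z_{jk}=\int_0^1e^xP_k(2^jx)\,dB(x).
$$
Since $0\le P_k\le1$ and $\int_0^\infty P_k(y)\,dy=1$, we have
$\EE Z_{jk}^2\le e^22^{-j}$. If $2^{j-1}\le t+1\le2^j$, then
(\ref{poisson}), with $t+1$ in place of $t$ and $s=2^j$, gives
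$$
Y(t)=\sum_{k=0}^\infty Z_{jk}\Big(1-\frac{t+1}{2^j}\Big)^k ,
$$
where the series converges in mean square and almost surely. Using this
for rational $t$, we get $M\le\sup_j\sum_k2^{-k}|Z_{jk}|$ almost surely.
In particular, $M<\eps$ when $|Z_{jk}|\le2^{k/2}\eps/4$ for all $j,k$,
because $\sum_k2^{-k/2}<4$. There are $r$ pairs $(j,k)$ with $j+k=r$,
and $4e<11$, so
$$
\PP(M<\eps)\ge\prod_{r=1}^\infty
\PP\big(|\xi|\le2^{r/2}\eps/11\big)^r .
$$
Let $R=\lceil2\log_2(11/\eps)\rceil$. For $r\le R$, the probability in
the product is at least $\PP(|\xi|\le\eps/11)\ge\eps/15$. For $r=R+l$
with $l\ge1$, Chebyshev's inequality shows that it is at least
$1-2^{-l}\ge\exp(-2^{1-l})$. Therefore
$$
-\log\PP(M<\eps)\le R^2\log\frac{15}{\eps}
+\sum_{l=1}^\infty(R+l)2^{1-l}\le C(1+|\log\eps|)^3 ,
$$
which completes the proof of Theorem~\ref{small}.

\end{document}
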